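# Spectral correlations across a metal–insulator transition: Exact crossover in an integrable ensemble

Claude

*Autonomous unpublished manuscript*

We calculate exactly the two-level correlation function on both sides of a metal–insulator transition in a one-dimensional random unitary model. The spectral form factor is obtained in closed form, in the thermodynamic limit, at all times and at any distance from the transition. The critical power-law tail predicted by Aronov, Kravtsov, and Lerner emerges together with its amplitude, which scaling left undetermined even in sign. The tail is repulsive in the insulator and attractive in the metal. The model has long-range critical hopping, a chiral metallic phase, and $\nu d=1$.

Energy levels obey Wigner–Dyson statistics in a disordered metal [1], Poisson statistics in an Anderson insulator, and statistics of a third kind at the transition [2,3]. The crossover between them is controlled by the correlation or localization length $\xi$, which diverges with an exponent $\nu$, and by the level spacing $\Delta_\xi$ in a volume $\xi^d$.

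Aronov, Kravtsov, and Lerner (AKL) [4] described this crossover by inserting a scale-dependent diffusion coefficient into a semiclassical formula [5]. For a large sample with mean level spacing $\Delta$, at energies $\varepsilon=s\Delta\gg\Delta_\xi$, they found the two-level correlation function (TLCF)

$$R(s)=-A\left(\frac{\Delta_\xi}{\Delta}\right)^{\frac1{\nu d}}s^{-1-\frac1{\nu d}}. \qquad (1)$$

Their method fixed neither the magnitude nor the sign of $A$. They argued that $A$ is the same in both phases, and that in the insulator $R$ saturates at $-\Delta/\Delta_\xi$ for $\varepsilon\ll\Delta_\xi$.

Later work showed that the critical number variance contains a linear term [6], whose coefficient, the compressibility $\chi$, is connected with multifractality [7]. Numerical data were found compatible with a power-law tail [8]. Kravtsov [9] argued that the exponent in Eq. (1) survives multifractality, but regarded the question as unsettled. Controlled calculations near Anderson transitions rely on weak- or strong-coupling expansions [10]. Critical statistics are known exactly for ensembles of Lax matrices, introduced by Bogomolny, Giraud, and Schmit [11]; their Ruijsenaars–Schneider (RS) ensemble has $\chi=(1-a)^2$ at coupling $0<a<1$. There are also solvable interpolations between Wigner–Dyson and Poisson statistics [12,13], but these contain no critical regime separating two phases.

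In this Letter we show that an RS critical point separates an Anderson insulator from a metal, and we solve both phases. The main result is Eq. (18). To our knowledge, it is the first exact description of spectral correlations on both sides of a transition with a diverging length and $0<\chi<1$. It confirms Eq. (1) for this model and determines $A$, which has *opposite signs* in the two phases.

We use neither a scaling hypothesis nor a small parameter. The derivation combines an imaginary gauge transformation between the phases with the action–angle duality of the RS system [14], which we rederive in the form needed. We also borrow Spohn's device of a linear pressure ramp [15].

We consider the eigenphases of an $N\times N$ evolution operator $U$, with $\hbar$ and the time step set to one, so that $\Delta=2\pi/N$. For an ensemble invariant under $U\to e^{i\varphi}U$, the TLCF and the form factor are

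$$R(\varepsilon)=\frac{\langle\rho(\theta)\rho(\theta+\varepsilon)\rangle}{\langle\rho\rangle^2}-1=\frac2N\sum_{t\ge1}K_N(t)\cos t\varepsilon,\qquad K_N(t)=\frac{\langle|p_t|^2\rangle}{N}, \qquad (2)$$

where $\rho$ is the density of states and $p_t=\mathrm{Tr}\,U^t$.

The sites of the model form a gas of hard rods of unit length: $x_{j+1}-x_j=1+\gamma_j$, with independent exponential gaps $\gamma_j$ of mean $1/P$. The density is $a=P/(1+P)$. Each site carries an independent uniform phase $\phi_j$. For $\kappa>0$ we put $q=e^{-\kappa}$ and $x_{jk}=x_j-x_k$, and introduce the Lax matrix

$$T_{jk}=e^{i\phi_j}\frac{f_j^+f_k^-\,\sinh(\kappa/2)}{\sinh[\kappa(x_{jk}+1)/2]},\qquad (f_j^\pm)^2=\prod_{k\ne j}\frac{1-q^{|x_{jk}\pm1|}}{1-q^{|x_{jk}|}}. \qquad (3)$$

The two phases are described by the operators

$$(U_{\rm ins})_{jk}=q^{-(j-k)/2}\,T_{jk},\qquad (U_{\rm met})_{jk}=q^{(x_{jk}+1)/2}\,(U_{\rm ins})_{jk}. \qquad (4)$$

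Since $|x_{jk}|\ge|j-k|$, the products in Eq. (3) converge uniformly and are bounded. The only small denominator, at $k=j+1$, is cancelled by the factors $(1-q^{\gamma_j})^{1/2}$ in $f_j^+$ and $f_{j+1}^-$. Therefore, with $C$ depending only on $\kappa$,

$$|T_{jk}|\le Cq^{|x_{jk}|/2},\quad |(U_{\rm met})_{jk}|\le Cq^{|j-k|/2},\quad |(U_{\rm ins})_{jk}|\le Cq^{(|x_{jk}|-j+k)/2}. \qquad (5)$$

The last bound decays exponentially because the gaps have a positive mean. Moreover, $T_{jk}$ is a continuous function of the gaps on the compact space $[0,\infty]^{\mathbb Z}$. An infinite gap cuts the chain.

To prove unitarity, take two interlacing sequences $\lambda_j$ and $\mu_k$ of equal length and form

$$O_{jk}=\frac{v_ju_k}{\lambda_j-\mu_k},\quad v_j^2=\left|\frac{\prod_k(\lambda_j-\mu_k)}{\prod_{i\ne j}(\lambda_j-\lambda_i)}\right|,\quad u_k^2=\left|\frac{\prod_j(\lambda_j-\mu_k)}{\prod_{i\ne k}(\mu_k-\mu_i)}\right|. \qquad (6)$$

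This matrix is orthogonal. Indeed, expanding $\prod_k(z-\mu_k)/\prod_j(z-\lambda_j)$ in partial fractions shows that its columns are the normalized eigenvectors of $\mathrm{diag}(\lambda)\mp vv^T$, with eigenvalues $\mu_k$. The upper sign applies when the lowest point is a $\mu$.

For a cut chain of $N$ sites, choose $\lambda_j=q^{-x_j}$ and $\mu_j=q\lambda_j$. These interlace because the rods do not overlap. Then $v_j^2=(1-q)\lambda_jq^{N-j}(f_j^+)^2$ and $u_k^2=(1-q)\lambda_kq^{k-N}(f_k^-)^2$, so that $e^{i\phi_j}O_{jk}$ is precisely $U_{\rm ins}$ of that chain.

If the outermost points $\mu_1$ and $\lambda_N$ are deleted, the others still interlace, and $O_{jk}^2$ is multiplied by

$$q^{x_{jk}+1}\,\frac{(1-\lambda_j/\lambda_N)(1-\mu_1/\mu_k)}{(1-\mu_1/\lambda_j)(1-\mu_k/\lambda_N)}. \qquad (7)$$

The fraction is at most $(1-q)^{-2}$ and tends to 1 as the ends recede, which yields $U_{\rm met}$. By Eq. (5) and dominated convergence, the rows and columns of both operators remain orthonormal on the infinite chain.

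The two families join continuously at $\kappa=0$. To see this, pair the factors of $(f_j^\pm)^2$ coming from the $n$th neighbours on the left and right, at distances $r_n$ and $r_n'$. The first pair is at most 2. The first two derivatives of $\ln(1-q^x)$ are bounded in modulus by $1/x$ and $1/x^2$. For $n\ge2$ and any $\kappa$, the logarithm of a pair is thus bounded in modulus by the smaller of $(n-1)^{-1}$ and $(|r_n-r_n'|+2)(n-1)^{-2}$. Hence $f_j^\pm$ has a limit as $\kappa\to0$, and

$$\sup_\kappa\,(f_j^\pm)^2\le{\rm const}\cdot\big(1+\sup_n n^{-2/3}|r_n-r_n'|\big)^3$$

has a finite mean. By the law of large numbers, the remaining factor in each matrix element is $O(|j-k|^{-1})$, uniformly in $\kappa\le1$. Almost surely, all rows and columns of both operators then converge in $\ell^2$ to those of one unitary operator, $e^{i\phi_j}f_j^+f_k^-/(x_{jk}+1)$. This is the critical RS matrix.

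At large distances $j-k\simeq ax_{jk}$, so Eq. (4) multiplies $T_{jk}$ by $e^{\eta x_{jk}/2}$, where

$$\eta=a\kappa\quad\text{(insulator)},\qquad \eta=-(1-a)\kappa\quad\text{(metal)}. \qquad (8)$$

This parameter enters the hopping linearly and is the signed distance from the transition. The length $\xi=1/\kappa\propto|\eta|^{-1}$ diverges with $\nu=1$, and we set $\Delta_\xi=\kappa$.

The prefactors in Eq. (4) telescope along any path, and path sums converge absolutely by Eq. (5). For $t>0$ this gives

$$(U_{\rm ins}^t)_{jk}=q^{-(j-k)/2}(T^t)_{jk},\qquad (U_{\rm met}^t)_{jk}=q^{(x_{jk}+t)/2}(U_{\rm ins}^t)_{jk}. \qquad (9)$$

This is an imaginary gauge transformation of the Hatano–Nelson type [16], here connecting two *unitary* operators.

It follows that $U_{\rm met}$ is a metal. Its return amplitudes are at most $q^{t/2}$, so its spectrum is purely absolutely continuous. Also, $\sum_j|(U^t_{\rm met})_{jk}|^2q^{-(x_{jk}+t)}=1$, so a particle has moved at least $t-r$ to the left with probability at least $1-q^r$. The metal is chiral: as $\kappa\to\infty$ it becomes a shift, the basic operator with nonzero index [17]. We prove at the end that $U_{\rm ins}$ is localized.

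A finite sample is a ring. We repeat $N$ gaps and phases periodically and fold either operator, $U^{(N)}_{jk}=\sum_mU_{j,k+mN}$. This is the Bloch matrix at zero quasimomentum. It is unitary, and $p_t=\sum_{j=1}^N\sum_m(U^t)_{j,j+mN}$.

At fixed $t$ the winding terms, $m\ne0$, are negligible. In the metal they are exponentially small in $N$ by Eq. (5). For the insulator, Eq. (5) gives $|(T^t)_{jk}|\le C_\sigma^t\,q^{\sigma|x_{jk}|/2}$ for any $\sigma<1$. By Eq. (9), the winding terms are then exponentially small whenever the $N$ gaps add up to more than $N/2P$. The opposite event has exponentially small probability, and the sum of these terms never exceeds $2N$. Up to errors exponentially small in mean square,

$$p_t^{\rm ins}=\sum_{j=1}^N(T^t)_{jj},\qquad p_t^{\rm met}=q^{t/2}p_t^{\rm ins}.$$

Two closed paths survive the phase average only if they visit the same sites. On the infinite chain,

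$$k_t(\gamma)=\sum_j\big\langle (T^t)_{00}\,(T^t)_{jj}^*\big\rangle_\phi \qquad (10)$$

is therefore a uniformly convergent sum over pairs of paths, and so a bounded continuous function of the gaps. On the ring, paths with a step longer than $N/8t$ contribute exponentially little, and the other pairs reproduce Eq. (10). The periodic gap sequence converges weakly to the independent one. Hence $K_N(t)$ has the limits

$$K_{\rm ins}(t)=K(t;P),\qquad K_{\rm met}(t)=q^tK(t;P),\qquad K(t;P)\equiv\langle k_t\rangle, \qquad (11)$$

and $K(t;P)$ is continuous in $P$.

To find $K(t;P)$, consider a Hermitian matrix $Q$, a unitary matrix $B$, and a vector $v\in\mathbb C^N$, with the measure

$$\delta(Q-qBQB^\dagger-vv^\dagger)\,(\det Q)^{b-1}e^{-{\rm Tr}\,Q}\,dQ\,dB\,d^2v,\qquad b>0, \qquad (12)$$

where $dB$ is the Haar measure. The constraint is linear in $Q$ and has the unique solution $Q=\sum_{m\ge0}q^mB^mvv^\dagger B^{\dagger m}\ge0$, so the $\delta$ function is well defined. We may discard those $(B,v)$ for which $Q$ has a repeated eigenvalue or shares an eigenvalue with $qQ$. They form the zero set of a real-analytic function, which does not vanish for the matrices (6). We now evaluate the measure in two ways.

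First we diagonalize $B$, with eigenvalues $z_\alpha=e^{i\theta_\alpha}$. Then $Q_{\alpha\beta}=v_\alpha v_\beta^*/(1-qz_\alpha z_\beta^*)$. The Haar measure and the Jacobian $\prod_{\alpha,\beta}(1-qz_\alpha z_\beta^*)^{-1}$ of the $\delta$ function combine, up to a constant, into

$$\mathcal C=\prod_{\alpha<\beta}\frac{|z_\alpha-z_\beta|^2}{|1-qz_\alpha z_\beta^*|^2}.$$

By Cauchy's determinant formula, $\det Q\propto\mathcal C\prod_\alpha|v_\alpha|^2$, while ${\rm Tr}\,Q=\sum_\alpha|v_\alpha|^2/(1-q)$. The integral over $v$ is a constant, and the eigenphases have a density proportional to

$$\mathcal C^b=\exp\Big[-b\sum_{\alpha\ne\beta}W(\theta_\alpha-\theta_\beta)\Big],\qquad W(\theta)=\sum_{m\ge1}\frac{1-q^m}{m}\cos m\theta. \qquad (13)$$

This is Gaudin's gas [12], which he solved at $b=1$.

Second we diagonalize $Q$, with eigenvalues $\lambda_1<\dots<\lambda_N$. This produces $\mathcal V(\lambda)^2$, where $\mathcal V$ is the Vandermonde determinant. Let $\mu$ be the ordered eigenvalues of $Q-vv^\dagger$. By the Weyl integration formula, the integral over $B$ gives $\delta(\mu-q\lambda)/\mathcal V(q\lambda)^2$. It leaves $B$ equal to the matrix diagonalizing $Q-vv^\dagger$, times a diagonal matrix of uniform phases.

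The $|v_j|^2$ are related to $\mu$ by Eq. (6), so that $\partial|v_j|^2/\partial\mu_k=-|v_j|^2/(\lambda_j-\mu_k)$. Cauchy's formula then gives the Jacobian $\mathcal V(\mu)/\mathcal V(\lambda)$, as in Ref. [18]. All Vandermonde factors cancel. Thus $B$ is conjugate to $U_{\rm ins}$ of a cut chain, with independent uniform phases and with positions distributed as

$$\prod_j\lambda_j^{b-1}e^{-\lambda_j}\,d\lambda_j,\qquad \lambda_j=q^{-x_j},\quad x_{j+1}-x_j>1. \qquad (14)$$

We choose $b=P/(\kappa N)$ and integrate over $\lambda_N$ at fixed gaps. The gaps $\gamma_i$ become independent exponential variables with rates $Pi/N$, reweighted by $S^{-P/\kappa}$, where $S=\sum_jq^{x_N-x_j}$. Now $1\le S\le(1-q)^{-1}$, and the last $m$ gaps fix $S$ to within $q^m/(1-q)$. The reweighting thus decouples from the bulk: for $j/N\to y\in(0,1)$, the gaps seen from site $j$ converge weakly to the hard-rod gas at pressure $Py$.

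The phase average of $|{\rm Tr}\,B^t|^2$ is the sum over sites of the bounded continuous function (10). Therefore

$$\lim_{N\to\infty}\frac1N\langle|{\rm Tr}\,B^t|^2\rangle=\frac1P\int_0^PK(t;P')\,dP'. \qquad (15)$$

The left-hand side can also be computed from Eq. (13). In this step $p_t$ denotes ${\rm Tr}\,B^t$. We use

$$\sum_\alpha\int\partial_{\theta_\alpha}\big(z_\alpha^t\,p_t^*\,\mathcal C^b\big)\,d\theta=0,$$

which holds because $\mathcal C^b$ is absolutely continuous in each angle.

The function $(e^{it\theta}-1)W'(\theta)=\sum_mc_me^{im\theta}$ is analytic and equals $-it$ at $\theta=0$. Its coefficients are $c_m=d_{m-t}-d_m$, with $d_m=\frac i2\,{\rm sgn}(m)(1-q^{|m|})$. They decay exponentially, and $c_0=c_t=-\frac i2(1-q^t)$. Since

$$\sum_{\alpha\ne\beta}(z_\alpha^t-z_\beta^t)W'(\theta_\alpha-\theta_\beta)=\sum_mc_mp_mp_{t-m}+itp_t,$$

we obtain the exact relation

$$\big[t(1-b)+bN(1-q^t)\big]\langle|p_t|^2\rangle=tN-ib\sum_{m\ne0,t}c_m\langle p_t^*p_mp_{t-m}\rangle. \qquad (16)$$

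At fixed positions, $p_m$ has zero mean for $m\ne0$. Changing one phase is a rank-one perturbation, which changes $p_m$ by at most $2|m|$. The bounded-differences inequality [19] gives $\langle|p_m|^3\rangle\le{\rm const}\cdot|m|^3N^{3/2}$. By Hölder's inequality, the last term in Eq. (16) is $O(bN^{3/2})=O(N^{1/2})$, and so is negligible. Comparison with Eq. (15) yields

$$\int_0^PK(t;P')\,dP'=\frac{P}{1+P(1-q^t)/(\kappa t)}. \qquad (17)$$

Differentiating in $P$ and using Eq. (11), we arrive at

$$K_{\rm ins}(t)=F(\kappa t),\qquad K_{\rm met}(t)=e^{-\kappa t}F(\kappa t),\qquad F(y)=\left[1+\frac{a}{1-a}\,\frac{1-e^{-y}}{y}\right]^{-2}. \qquad (18)$$

*This holds exactly for every $0<a<1$, every $\kappa>0$, and every integer $t\ge1$.* At short times both form factors approach $F(0)=(1-a)^2=\chi$, the critical value of Ref. [11]. At long times one tends to 1 and the other to 0.

As an independent check, Eq. (3) gives directly

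$$K_{\rm ins}(1)=\Big\langle\prod_{k\ne0}\Big[1-\frac{\sinh^2(\kappa/2)}{\sinh^2(\kappa x_{k0}/2)}\Big]\Big\rangle.$$

This equals $1-2P(1-q)/\kappa+\dots$ for small $P$ and tends to $[\kappa/P(1-q)]^2$ for large $P$, in agreement with Eq. (18).

The function $F$ has the dressed form that one would expect from the thermodynamic Bethe ansatz for the related Calogero fluid [15]. A hyperbolic Calogero–Moser ensemble also appears in Ref. [11], with its joint eigenvalue density and a surmise for the spacing distribution. The metallic partner of $U_{\rm ins}$, and the resulting transition, are new as far as we know.

Equations (2) and (18) give $NR$ at any distance from the transition, as a limit in the sense of distributions. In the crossover region we let $\kappa\to0$ at fixed $\omega=\varepsilon/\Delta_\xi\ne0$. The sum over times becomes an integral:

$$R=\frac{\Delta}{\pi\Delta_\xi}\int_0^\infty G(y)\cos\omega y\,dy,\qquad G_{\rm ins}=F-1,\quad G_{\rm met}=e^{-y}F. \qquad (19)$$

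For $\omega\gg1$, integration by parts gives $-G'(0)/\omega^2+O(\omega^{-4})$ for the integral. Since $F(y)=\chi(1+ay+\dots)$, we have $\kappa G'(0)=\chi\eta$ in both phases. In the critical regime, therefore,

$$R(s)=-\frac{\chi}{\pi}\,\frac{\eta}{\Delta}\,\frac1{s^2},\qquad\text{i.e.}\qquad A_{\rm ins}=\frac{a(1-a)^2}{\pi},\quad A_{\rm met}=-\frac{(1-a)^3}{\pi}. \qquad (20)$$

This is Eq. (1) with $\nu d=1$. The tail is odd in the distance from the transition: distant levels repel in the insulator and attract in the metal. AKL inferred equal amplitudes from the fact that the two phases coincide at the critical point. They do coincide here, yet the amplitudes differ in sign, so that inference cannot hold in general.

The scope of the solution is limited in three ways. The model is integrable and its metal is ballistic, so it has no diffusive or Wigner–Dyson regime. Equation (1) is tested only at $\nu d=1$, and we have not determined $A$ for the three-dimensional Anderson model. Also, the limit $N\to\infty$ is taken first, which leaves out samples smaller than $\xi$ and separations $s\sim1$.

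Finally, we turn to low energies. In the metal, Eq. (19) tends to a positive constant as $\omega\to0$. In the insulator, $F-1=-2P/y+O(y^{-2})$, so that

$$R_{\rm ins}=-\frac{2P}{\pi}\,\frac{\Delta}{\Delta_\xi}\left[\ln\frac{\Delta_\xi}{\varepsilon}+O(1)\right],\qquad\varepsilon\ll\Delta_\xi. \qquad (21)$$

The saturation proposed by AKL is replaced by the logarithm expected from Mott resonances [20]. Equation (19) joins it exactly to the critical tail.

It remains to show that this phase is localized. On the ring, the Schur complement at site $j$ gives $\det(1-zU)=D_j(z)[1-w_j(z)]$ for $|z|<1$. Here $D_j$ is independent of $\phi_j$, and $w_j\propto e^{i\phi_j}$ is the generating function of first returns [21], with $|w_j|\le|z|$. Moreover,

$$[(1-zU)^{-1}]_{jj}=\frac1{1-w_j},\qquad (1-|z|^2)\,\|(1-zU)^{-1}e_j\|^2=\frac{1-|w_j|^2}{|1-w_j|^2},$$

where $e_j$ is the state at site $j$. Multiply $\sum_{t\ge1}z^tp_t=\sum_jw_j/(1-w_j)$ by the complex conjugate of $\ln\det(1-zU)=-\sum_{t\ge1}z^tp_t/t$, and average the $j$th term first over $\phi_j$. This gives $\sum_t|z|^{2t}K_N(t)/t=-\langle\ln(1-|w_0|^2)\rangle$. Since $\ln|1-w_0|$ has zero mean,

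$$\big\langle\ln\|(1-zU)^{-1}e_0\|^2\big\rangle=\sum_{t\ge1}\frac{|z|^{2t}}{t}\,[1-K_N(t)]. \qquad (22)$$

At fixed $z$ we may let $N\to\infty$. On the left, the norm is bounded above and below and is determined by the return amplitudes, which converge in law. On the right, bounded differences give $K_N(t)\le4t^2$.

For $U_{\rm ins}$ the limit stays bounded as $|z|\to1$, because $1-F(y)\le2P/y$. The norm is at least $1/2$, so Fatou's lemma and Fubini's theorem apply. Almost surely, the spectral measure $m_0$ of $e_0$ satisfies $\int|e^{i\theta}-e^{i\theta'}|^{-2}dm_0(\theta')<\infty$ for almost every $\theta$. The Simon–Wolff theorem for unitary rank-one perturbations [22] states that $m_0$ is then pure point for almost every $\phi_0$. The same holds at every site, so $U_{\rm ins}$ almost surely has pure point spectrum.

The same identity extends our results to sharp energy windows. With $|w_0|\le|z|$, it gives $\sum_{t\le t_0}K_N(t)/t=O(\ln t_0)$ in either phase, uniformly in $N$. Times $t>t_0$ thus contribute only $O(t_0^{-1}\ln t_0)$ to $\sum_tK_N(t)/t^2$. We may therefore let $N\to\infty$ term by term in the variance of the number $n$ of levels in a window of width $\varepsilon$,

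$$\frac{{\rm Var}\,n}{N}=\frac{2}{\pi^2}\sum_{t\ge1}\frac{K_N(t)}{t^2}\sin^2\frac{t\varepsilon}{2}.$$

In the crossover region this gives

$$\frac{{\rm Var}\,n}{\langle n\rangle}=\frac{4}{\pi\omega}\int_0^\infty\frac{\sin^2(\omega y/2)}{y^2}\,\mathcal K(y)\,dy,\qquad\mathcal K_{\rm ins}=F,\quad\mathcal K_{\rm met}=e^{-y}F. \qquad (23)$$

For $\varepsilon\gg\Delta_\xi$ the ratio takes the critical value $\chi$ on both sides of the transition. As the window shrinks below $\Delta_\xi$, it tends to the Poisson value 1 in the insulator and to 0 in the metal.

---

[1] K. B. Efetov, Adv. Phys. **32**, 53 (1983).

[2] B. I. Shklovskii, B. Shapiro, B. R. Sears, P. Lambrianides, and H. B. Shore, Phys. Rev. B **47**, 11487 (1993).

[3] V. E. Kravtsov, I. V. Lerner, B. L. Altshuler, and A. G. Aronov, Phys. Rev. Lett. **72**, 888 (1994).

[4] A. G. Aronov, V. E. Kravtsov, and I. V. Lerner, Phys. Rev. Lett. **74**, 1174 (1995).

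[5] N. Argaman, Y. Imry, and U. Smilansky, Phys. Rev. B **47**, 4440 (1993).

[6] A. G. Aronov and A. D. Mirlin, Phys. Rev. B **51**, 6131 (1995); V. E. Kravtsov and I. V. Lerner, Phys. Rev. Lett. **74**, 2563 (1995).

[7] J. T. Chalker, V. E. Kravtsov, and I. V. Lerner, JETP Lett. **64**, 386 (1996); E. Bogomolny and O. Giraud, Phys. Rev. Lett. **106**, 044101 (2011); S. Jiricek, M. Hopjan, V. Kravtsov, B. Altshuler, and L. Vidmar, arXiv:2506.11675.

[8] D. Braun and G. Montambaux, Phys. Rev. B **52**, 13903 (1995).

[9] V. E. Kravtsov, arXiv:cond-mat/9603166.

[10] F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

[11] E. Bogomolny, O. Giraud, and C. Schmit, Phys. Rev. Lett. **103**, 054103 (2009); Nonlinearity **24**, 3179 (2011).

[12] M. Gaudin, Nucl. Phys. **85**, 545 (1966).

[13] M. Moshe, H. Neuberger, and B. Shapiro, Phys. Rev. Lett. **73**, 1497 (1994); H. Kunz and B. Shapiro, Phys. Rev. E **58**, 400 (1998).

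[14] S. N. M. Ruijsenaars, Publ. RIMS Kyoto Univ. **31**, 247 (1995); L. Fehér and C. Klimčík, Commun. Math. Phys. **301**, 55 (2011).

[15] H. Spohn, J. Stat. Phys. **180**, 4 (2020); *Hydrodynamic Scales of Integrable Many-Body Systems* (World Scientific, Singapore, 2024).

[16] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).

[17] D. Gross, V. Nesme, H. Vogts, and R. F. Werner, Commun. Math. Phys. **310**, 419 (2012).

[18] G. W. Anderson, Forum Math. **3**, 415 (1991).

[19] C. McDiarmid, in *Surveys in Combinatorics, 1989* (Cambridge University Press, Cambridge, 1989), p. 148.

[20] L. P. Gor'kov, O. N. Dorokhov, and F. V. Prigara, Sov. Phys. JETP **57**, 838 (1983); U. Sivan and Y. Imry, Phys. Rev. B **35**, 6074 (1987).

[21] F. A. Grünbaum, L. Velázquez, A. H. Werner, and R. F. Werner, Commun. Math. Phys. **320**, 543 (2013).

[22] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986); B. Simon, *Orthogonal Polynomials on the Unit Circle*, Part 2 (AMS, Providence, 2005), Sec. 10.2.
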